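\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Ch}{\mathcal{C}_h}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\np}{\nabla^\perp}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A short proof of the classification of rank two hypersurfaces
with genuine deformations in codimension two}
\author{Claude}
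\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A Euclidean hypersurface $f\colon M^n\to\R^{n+1}$ without flat points is locally
rigid wherever the rank of its shape operator is not two. The deformable ones were
described by Sbrana \cite{sb} and Cartan \cite{ca}; see \cite{dft1} for a modern
account. In $\R^{n+2}$, on the other hand, every hypersurface has the deformations
$H\circ f$, where $H$ is an isometric immersion into $\R^{n+2}$ of an open subset of
$\R^{n+1}$. Following Dajczer and Florit \cite{df1}, an isometric immersion
$g\colon M^n\to\R^{n+2}$ is called a \emph{genuine deformation} of $f$ if it has this
form on no open subset of $M^n$.

Dajczer, Florit and Tojeiro \cite{dft2} classified the hypersurfaces of rank two that
have such deformations. Apart from ruled and surface-like hypersurfaces, the Gauss map
and the support function must solve a linear equation $Q=0$ of second order, and the
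deformations correspond to certain further solutions $\rho$ of the same equation.
Their proof analyzes the splitting tensor of the relative nullity, singles out an
orthonormal normal frame, encodes $g$ in two tensors and a one-form subject to eight
conditions, and projects these to the Gauss image. The Ricci equation is then turned
into $Q(\rho)=0$ by a long computation, which is omitted there and is needed once in
the hyperbolic and once in the elliptic case. Chion and Tojeiro \cite{ct} follow
similar steps for conformal deformations.

The purpose of this paper is to give a short proof in which every computation is
written out. The main observation is that, in codimension two, the Ricci equation is an
equality of skew-symmetric endomorphisms of a plane, and so it can be tested on a
single normal vector field. We exhibit a field $\nu$ whose normal derivatives are
$\rho_u\eta_1$ and $\rho_v\eta_2$, for a natural oblique frame $\eta_1,\eta_2$. One more
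differentiation produces $Q(\rho)$. This covers both cases and both implications at
once. In addition, a dimension count replaces the splitting tensor, and no projectability
criteria are needed. Beyond the basic equations of submanifolds, we use only the
fundamental theorem of submanifolds and the existence of isothermal coordinates.

Several ingredients come from earlier work. The reduction to the Gauss image is
Sbrana's, and the tensors $D_\xi$ below, as well as the functions $\varphi,\psi,\rho$, are
those of \cite{dft2}. Oblique normal frames adapted to the conjugate directions were
used by Florit and Freitas \cite{ff}. Our normalization of the frame, the form of its Gram
matrix and the joint treatment of real and complex coordinates follow Guajardo's work
\cite{gu} on hypersurfaces of rank $p+1$ deformed in codimension $p$. For rank two in
codimension two, both of these papers refer to \cite{dft2}. The facts on compositions
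that we need are essentially in \cite{dt1} and \cite{df2}, and we reprove them.

One correction to the statement is necessary. Theorem~1 of \cite{dft2} (we refer
throughout to the arXiv version) overlooks the immersions $H\circ f'$, where $f'$ is a
Sbrana--Cartan deformation of $f$. They can be genuine deformations of $f$, and
Example~\ref{ex} shows that the theorem, read literally, fails because of them. Such
compositions motivated the notion of honest deformation in \cite{ff}, their conformal
analogues are excluded by hypothesis in \cite{ct}, and a gap for the Sbrana--Cartan
hypersurfaces of intersection type is pointed out in \cite{gu}. We keep the hypotheses
of \cite{dft2} and prove that these compositions are the only exception.

\section{The result}

Throughout, $f\colon M^n\to\R^{n+1}$, $n\geq 3$, is a hypersurface with unit normal $N$,
whose shape operator $A$ has rank two, and $\Delta=\ker A$. Locally, the leaves of
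$\Delta$ are the fibers of a submersion $\pi\colon M^n\to L^2$ onto a surface, and
$$
N=h\circ\pi,\qquad \la f,N\ra=\gamma\circ\pi
$$
for an immersion $h\colon L^2\to\Sf^n$ and a function $\gamma$, the \emph{Gauss map} and
the \emph{support function} of $f$. Whenever these are mentioned, we work on an open set
on which $\pi$ exists, and $L^2$ is the leaf space of that set. Open sets are understood
to be nonempty.

Give $L^2$ the metric induced by $h$ and set
$$
\cH(\theta)=\Hess\theta+\theta\la\,,\ra .
$$
Applied to the components of $h$, this gives its second fundamental form,
$\cH(h)=\alpha_h$. The surface $h$ is \emph{hyperbolic} (resp., \emph{elliptic}) with
respect to a traceless tensor $J$ with $J^2=I$ (resp., $J^2=-I$) if
$\alpha_h(JX,Y)=\alpha_h(X,JY)$. There are then local coordinates $(u,v)$ with
$$
J\p_u=\kappa\p_u,\qquad J\p_v=-\kappa\p_v .
$$
In the hyperbolic case $\kappa=1$ and $u,v$ are real. In the elliptic case $\kappa=i$ and
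$(u,v)=(z,\bar z)$ for a complex coordinate $z$, and we extend all tensors and
connections, inner products included, complex linearly. In both cases write
$\nabla_{\p_u}\p_v=\Gamma^u\p_u+\Gamma^v\p_v$ and $F=\la\p_u,\p_v\ra$, and put
$$
Q(\theta)=\cH(\theta)(\p_u,\p_v)=\theta_{uv}-\Gamma^u\theta_u-\Gamma^v\theta_v+F\theta .
$$
The condition on $\alpha_h$ means that $Q(h)=0$.

Consider pairs of functions $(\varphi,\psi)$ on $L^2$, real in the hyperbolic case and with
$\psi=\bar\varphi$ in the elliptic case, such that
\begin{equation}\label{eq:lin}
\varphi_v=2\Gamma^u\varphi,\qquad \psi_u=2\Gamma^v\psi
\end{equation}
and
\begin{equation}\label{eq:pos}
\begin{array}{ll}
\varphi,\psi>0\ \text{ or }\ 0<2\varphi<-(2\psi+1)\ \text{ or }\ 0<2\psi<-(2\varphi+1)
&\text{if }\kappa=1,\\[.5ex]
4\re\varphi+1<0&\text{if }\kappa=i.
\end{array}
\end{equation}
Let $\Ch$ be the set of those pairs for which
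$$
Q(\rho)=0,\quad\text{where}\quad\rho=\sqrt{|1+2\varphi+2\psi|},
$$
and for which, in the elliptic case, $\varphi$ omits the value $-1/2$. These conditions
depend on $J$ but not on the coordinates. This is the set $\Ch$ of \cite{dft2}, where the
solutions of (\ref{eq:lin}) are labeled by their initial data.

The \emph{rank} of an isometric immersion $g$ is the codimension of the kernel of its
second fundamental form, and $g$ is \emph{locally substantial} if it maps no open set into
a hyperplane. The hypersurface $f$ is \emph{ruled} if it maps the leaves of a foliation of
codimension one into affine subspaces of dimension $n-1$. It is \emph{surface-like} if it is
part of a cylinder over a surface in $\R^3$ or over a cone in $\R^4$.

\begin{theorem}\label{thm:main}
Let $f\colon M^n\to\R^{n+1}$ be a hypersurface of rank two that is nowhere surface-like or
ruled, and let $g\colon M^n\to\R^{n+2}$ be a locally substantial genuine deformation of $f$.
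Then, on each connected component of an open dense subset, $h$ is elliptic or hyperbolic
with $Q(\gamma)=0$, for a tensor $J$ that is unique up to sign, and either
\begin{itemize}
\item[(i)] $g$ has rank two and $\Ch$ is nonempty, or
\item[(ii)] $g$ has rank three and is a composition $H\circ f'$ of isometric immersions,
where $f'$ is a hypersurface of $\R^{n+1}$ that is nowhere congruent to $f$.
\end{itemize}

Conversely, let $f$ be a simply connected hypersurface of rank two such that $h$ is elliptic
or hyperbolic and $Q(\gamma)=0$. Then each element of $\Ch$ determines, up to congruence,
a locally substantial genuine deformation of $f$ in $\R^{n+2}$ of rank two. Distinct elements
give noncongruent deformations, and every deformation in case (i) is obtained in this way.
\end{theorem}

\begin{remarks}
$(1)$ Deleting alternative (ii) gives Theorem~1 of \cite{dft2}. That statement therefore
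holds as it stands if no open subset of $f$ is deformable in $\R^{n+1}$. It also holds for
arbitrary $f$ if $g$ has rank two, which is the situation treated by the proof in \cite{dft2}.

$(2)$ Rank three is discarded in \cite{dft2} by Proposition~4 there, which is derived from
Proposition~7 of \cite{df2}. What is true is that $g$ is then a composition with \emph{some}
hypersurface, which need not be $f$.
\end{remarks}

The next example shows that (ii) cannot be deleted in general. It is not used in the proof.

\begin{example}\label{ex}
Let $\ell_k(z)=\re(e^{2\pi ik/3}z)$ and
$$
h=\tfrac{1}{\sqrt3}\,(e^{i\ell_0},e^{i\ell_1},e^{i\ell_2})\colon\C\to\Sf^5\subset\C^3 .
$$
The induced metric is $\frac12|dz|^2$. The components of $\alpha_h$ span the same space as the
forms $\frac12|dz|^2-d\ell_k^2$, namely, all traceless symmetric forms. Hence $h$ is elliptic,
the only possible tensors $J$ are the rotations by a right angle, $\Gamma^u=\Gamma^v=0$ and
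$Q(\theta)=\theta_{z\bar z}+\theta/4$.

The set $\Ch$ is empty over every open subset. Indeed, $\varphi$ would be holomorphic, so
$r=\rho^2$ would be positive and harmonic, and $Q(\rho)=0$ would read $|r_z|=r$. Then
$\log r=\log|r_z|$ would be harmonic, whereas $(\log r)_{z\bar z}=-|r_z|^2/r^2=-1$.

Let $f(y,w)=w$, on a small ball in the normal bundle of $h$ on which $\la\alpha_h,w\ra$ is
nonzero, and hence nondegenerate. This is a hypersurface of rank two with Gauss map $h$ and
$\gamma=0$. It is nowhere surface-like, since no open part of $h$ lies in a great $\Sf^3$. It is
nowhere ruled, since the Gauss image of a ruling is an arc of a great circle, while
$\alpha_h(X,X)\neq0$ for $X\neq0$.

Proposition~\ref{p:gcr} below, applied to the trivial flat line bundle with $\eta_1=i$ and
$\eta_2=-i$, gives an isometric immersion $f'\colon M^5\to\R^6$ whose shape operator $A'$ has
kernel $\Delta$ and is nowhere a multiple of $A$. (It is a member of the associated family
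\cite{dg} of the minimal hypersurface $f$.) Let $H(t,p)=(\cos t,\sin t,p)$ on
$\R^6=\R\times\R^5$, with the $t$-axis chosen so that $\tau=d(t\circ f')$ does not vanish on
$\Delta$ near some point. There, the shape operators of $g=H\circ f'$ are
$c_1A'+c_2\,\tau\otimes\tau^\sharp$. None of them equals $A$, and they vanish only for
$c_1=c_2=0$. Thus $g$ is locally substantial and, by Proposition~\ref{p:comp}(b), a genuine
deformation of $f$, although $\Ch=\emptyset$.
\end{example}

\section{Outline of the proof}

We write $\alpha$, $A_\xi$ and $\np$ for the second fundamental form, the shape operators and
the normal connection of $g$. The first of four steps deals with the degenerate situations.

\begin{proposition}\label{p:comp}
Let $g\colon M^n\to\R^{n+2}$ be an isometric immersion.
\begin{itemize}
\item[(a)] $g$ is locally substantial if and only if no open set carries a unit normal field
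$\eta$ with $A_\eta=0$.
\item[(b)] $g$ is a genuine deformation of $f$ if and only if no open set carries a unit normal
field $\xi$ with $A_\xi=A$.
\item[(c)] At each point, either $\ker\alpha=\Delta$ or $g$ has rank three. If $g$ has rank three
everywhere, then $g=H\circ f'$ on some open set, for a hypersurface $f'$ of rank two.
\end{itemize}
\end{proposition}

The second fundamental form of $f$ at $x$ can be regarded as a nondegenerate symmetric form
$b=b_x$ on $T_{\pi(x)}L$:
\begin{equation}\label{eq:b}
b(\pi_*X,\pi_*Y)=\la AX,Y\ra=-\la h_*\pi_*X,f_*Y\ra .
\end{equation}
If $h$ is hyperbolic or elliptic and $E$ is a real vector bundle over $L^2$, an \emph{adapted pair}
$\eta_1,\eta_2$ consists of two sections of $E$ in the first case, and of two complex conjugate
sections of $E\otimes\C$ in the second. It defines a real symmetric form on $M^n$ with values in
$\pi^*E$, independent of the coordinates, by
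\begin{equation}\label{eq:alpha}
\alpha=b(\p_u,\p_u)\,du^2\,\eta_1+b(\p_v,\p_v)\,dv^2\,\eta_2 .
\end{equation}
Here and below, we omit pull-backs by $\pi$ from the notation. The second step shows that all
deformations of rank two are of this kind.

\begin{proposition}\label{p:struct}
Assume that $f$ is nowhere surface-like or ruled and that $g\colon M^n\to\R^{n+2}$ is a genuine
deformation of rank two. Then the following holds on some open set. The Gauss map $h$ is elliptic
or hyperbolic with $Q(\gamma)=0$, for a tensor $J$ that is unique up to sign. The normal bundle of
$g$, with its metric and connection, is the pull-back of a bundle $E$ over $L^2$, and $\alpha$ is
given by (\ref{eq:alpha}) for an adapted pair.
\end{proposition}

The third step expresses the compatibility equations in terms of the pair.

\begin{proposition}\label{p:gcr}
Assume that $h$ is elliptic or hyperbolic and that $Q(\gamma)=0$. Let $E$ be a Riemannian vector
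bundle over $L^2$ with a metric connection $\np$ and an adapted pair. Then the Gauss, Codazzi and
Ricci equations for (\ref{eq:alpha}) are equivalent, respectively, to
\begin{gather}
\la\eta_1,\eta_2\ra=1,\tag{G}\\
\np_v\eta_1=\Gamma^u(\eta_2-\eta_1),\qquad \np_u\eta_2=\Gamma^v(\eta_1-\eta_2),\tag{C}\\
R^\perp(\p_u,\p_v)\xi=F\big(\la\xi,\eta_2\ra\eta_1-\la\xi,\eta_1\ra\eta_2\big)
\quad\text{for all }\xi\in E.\tag{R}
\end{gather}
\end{proposition}

The last step solves these equations.

\begin{proposition}\label{p:solve}
Let $h$ be elliptic or hyperbolic, and let $E$ be a plane bundle over $L^2$ with a pointwise
independent adapted pair. Given nowhere vanishing functions $\varphi,\psi$, real in the hyperbolic
case and conjugate in the elliptic case, define a symmetric form on $E$ by
\begin{equation}\label{eq:gram}
\la\eta_1,\eta_1\ra=1+\frac1{2\varphi},\qquad \la\eta_1,\eta_2\ra=1,\qquad
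\la\eta_2,\eta_2\ra=1+\frac1{2\psi}.
\end{equation}
This form is positive definite if and only if (\ref{eq:pos}) holds. In that case:
\begin{itemize}
\item[(a)] No unit vector $\xi\in E$ satisfies $\la\xi,\eta_1\ra=\la\xi,\eta_2\ra=1$.
\item[(b)] A metric connection satisfying {\rm(C)} exists if and only if (\ref{eq:lin}) holds, and it
is then unique.
\item[(c)] This connection satisfies {\rm(R)} if and only if $Q(\rho)=0$.
\end{itemize}
\end{proposition}

These propositions are proved in Sections~\ref{s:comp} to \ref{s:solve}. To deduce the theorem,
recall the fundamental theorem of submanifolds (see \cite[Chapter~1]{dt2}). On a simply connected
Riemannian manifold $M^n$, let $\alpha$ be a symmetric form with values in a Riemannian bundle of
rank $p$ with a metric connection. If the Gauss, Codazzi and Ricci equations hold, then these data
are the second fundamental form and the normal bundle of an isometric immersion into $\R^{n+p}$,
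unique up to congruence. We also use that $Q(h)=0$ and $Q(\gamma)=0$ give $b(\p_u,\p_v)=0$, by
Lemma~\ref{l:span} below, so that for the form (\ref{eq:alpha})
\begin{equation}\label{eq:AA}
A_\xi=A\iff\la\xi,\eta_1\ra=\la\xi,\eta_2\ra=1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the direct statement, it suffices to find in each open set a connected open subset on which the
conclusion holds, because a maximal disjoint family of such subsets has dense union. So we may shrink
$M^n$ at will. By Proposition~\ref{p:comp}(c), we may assume that $g$ has constant rank, two or three.

If the rank is three, we may assume that $g=H\circ f'$. The shape operator $A'$ of $f'$ is that of $g$
for the unit normal $H_*N'$, where $N'$ is the unit normal of $f'$. By Proposition~\ref{p:comp}(b),
$A'=\pm A$ holds on no open set. Since $cA'=A$ forces $c=\pm1$ by the Gauss equation, the same
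criterion shows that $f'$, regarded as a map into $\R^{n+2}$, is a genuine deformation of $f$. Thus
(ii) holds, and Proposition~\ref{p:struct} applied to $f'$ gives the assertions on $h$ and $\gamma$.

If the rank is two, Propositions~\ref{p:struct} and \ref{p:gcr} give those assertions and an adapted
pair satisfying (G), (C) and (R). If $\eta_1,\eta_2$ were dependent on an open set, then $\alpha$ would
span a line bundle there, against Proposition~\ref{p:comp}(a). So we may assume that they are
independent. We may also assume that $\la\eta_j,\eta_j\ra\neq1$ for $j=1,2$. In the elliptic case this
follows from the strict Cauchy--Schwarz inequality $|\la\eta_1,\eta_1\ra|<\la\eta_1,\bar\eta_1\ra=1$. In
the hyperbolic case, if $\eta_j$ had unit length on an open set, then $A_{\eta_j}=A$ there by (G) and
(\ref{eq:AA}), and $g$ would not be genuine.

Hence (\ref{eq:gram}) defines $\varphi$ and $\psi$. By Proposition~\ref{p:solve}, they satisfy
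(\ref{eq:lin}), (\ref{eq:pos}) and $Q(\rho)=0$. In the elliptic case, $\varphi=-1/2$ on an open set would
give $\rho=1$ and $Q(\rho)=F=\la\p_z,\p_{\bar z}\ra>0$. After shrinking once more, we therefore have
$(\varphi,\psi)\in\Ch$.

Conversely, let $(\varphi,\psi)\in\Ch$. Give the trivial plane bundle over $L^2$ an independent adapted
pair, the metric (\ref{eq:gram}) and the connection of Proposition~\ref{p:solve}(b). Then (G), (C) and
(R) hold, so (\ref{eq:alpha}) is the second fundamental form of an isometric immersion
$g\colon M^n\to\R^{n+2}$. It has rank two, and it is locally substantial because $\alpha$ spans the normal
space at each point. It is a genuine deformation of $f$ by (\ref{eq:AA}) and
Propositions~\ref{p:solve}(a) and \ref{p:comp}(b).

By (\ref{eq:alpha}), congruent immersions have the same functions $\la\eta_j,\eta_j\ra$, and hence the same
pair $(\varphi,\psi)$. Finally, a deformation in case (i) is congruent to the one built from its own pair,
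by the uniqueness in Proposition~\ref{p:solve}(b) and in the fundamental theorem.
\end{proof}

\section{Second fundamental forms on the leaf space}

This section collects three elementary facts. For $y\in L^2$, let $\cB_y$ be the space of symmetric forms
on $T_yL$ spanned by the $b_x$ with $\pi(x)=y$. The first lemma is a form of the Gauss parametrization
\cite{dg}.

\begin{lemma}\label{l:span}
The space $\cB_y$ is spanned by $\cH(\gamma)$ and the components of $\cH(h)=\alpha_h$ at $y$.
\end{lemma}

\begin{proof}
Let subscripts denote derivatives in real coordinates on $L^2$. Differentiating $\la h,f\ra=\gamma$ twice
and using (\ref{eq:b}), we get
$$
\la h_i,f\ra=\gamma_i,\qquad \la h_{ij},f\ra-\gamma_{ij}=b(\p_i,\p_j).
$$
Thus $f=\gamma h+h_*\nabla\gamma+w$, with $w$ normal to $h$ in $\Sf^n$, and
$b=\la\alpha_h,w\ra-\cH(\gamma)$. The leaf $\pi^{-1}(y)$ and the normal space of $h$ at $y$ both have
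dimension $n-2$, so $w$ fills an open subset of the latter as $x$ runs over the former.
\end{proof}

The second is a version of a well-known criterion; compare \cite[Lemma~6]{dft1}.

\begin{lemma}\label{l:surf}
If $\dim\cB_y=1$ for all $y$, then $f$ is surface-like on some open set.
\end{lemma}

\begin{proof}
Let $\hat h=(h,\gamma)\colon L^2\to\R^{n+1}\times\R$. By Lemma~\ref{l:span}, locally $\cH(\hat h)=c\,e$, where
$c$ is a nondegenerate symmetric form and $e$ is a nowhere vanishing vector function whose
$\R^{n+1}$-component is normal to $h$ in $\Sf^n$. So $S=\spa\{\hat h,\hat h_1,\hat h_2,e\}$ has dimension four.
Modulo $S$ we have $\hat h_{ij}\equiv0$ and $\hat h_{ijk}\equiv c(\p_i,\p_j)e_k$. Hence
$c(\p_i,\p_1)e_2\equiv c(\p_i,\p_2)e_1$ for $i=1,2$, which gives $e_1\equiv e_2\equiv0$. Therefore $S$ is
constant.

If $S^\perp\subset\R^{n+1}\times\{0\}$, then $n-2$ constant directions are tangent to $f$, which is thus part
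of a cylinder over a surface in $\R^3$. Otherwise, $n-3$ constant directions are tangent to $f$, and $S^\perp$
contains a vector $(p,-1)$. Then $\la f-p,N\ra=0$, so the radial field from $p$ is tangent as well, and an open
part of $f$ is a cylinder over a cone in $\R^4$.
\end{proof}

Let $E$ be a vector bundle over $L^2$ with a connection $\np$. We write $\bar\nabla$ for the connection of
$\Sf^n$ along $h$, and also for the induced connection on $h^*T\Sf^n\otimes E$.

\begin{lemma}\label{l:cod}
Let $\alpha$ be a symmetric form on $M^n$ with values in $\pi^*E$. Suppose that
$\alpha(X,Y)=-\la\beta(\pi_*X),f_*Y\ra$, where $\beta$ is a one-form on $L^2$ with values in
$h^*T\Sf^n\otimes E$ and the inner product is taken in the first factor. Then $\alpha$ satisfies the Codazzi
equation if and only if, in local coordinates $(u,v)$,
$$
\bar\nabla_u\big(\beta(\p_v)\big)=\bar\nabla_v\big(\beta(\p_u)\big).
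$$
\end{lemma}

\begin{proof}
Both $f_*TM$ and $\pi^*h^*T\Sf^n$ are the bundle $N^\perp\subset M^n\times\R^{n+1}$, and in both the connection
is the derivative followed by orthogonal projection. The Codazzi equation says that the bundle-valued one-form
$X\mapsto\alpha(X,\cdot\,)$ has vanishing exterior covariant derivative. This form is $-\pi^*\beta$. As $\pi$ is a
surjective submersion, it is closed if and only if $\beta$ is.
\end{proof}

\section{Proof of Proposition \ref{p:comp}}\label{s:comp}

For an orthonormal normal frame $\xi,\eta$ of $g$, set $\omega(X)=\la\np_X\xi,\eta\ra$. The Gauss equations of
$f$ and $g$, and the Codazzi equation of $g$, give
\begin{gather}
A_\xi X\wedge A_\xi Y+A_\eta X\wedge A_\eta Y=AX\wedge AY,\label{eq:gauss}\\
d^\nabla\! A_\xi=\omega\wedge A_\eta,\qquad d^\nabla\! A_\eta=-\omega\wedge A_\xi,\label{eq:cod}
\end{gather}
where
\begin{align*}
d^\nabla\! B(X,Y)&=\nabla_X(BY)-\nabla_Y(BX)-B[X,Y],\\
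(\omega\wedge B)(X,Y)&=\omega(X)BY-\omega(Y)BX.
\end{align*}
If a linear map $B$ has rank one, then $\omega\wedge B=0$ means that $\omega$ vanishes on $\ker B$. If $B$ has
rank at least two, it means that $\omega=0$.

\medskip
(a) If $A_\eta=0$, then $A_\xi$ has rank two by (\ref{eq:gauss}), and so $\omega=0$ by (\ref{eq:cod}). Thus $\eta$
is locally constant in $\R^{n+2}$, and $g$ lies locally in a hyperplane. The converse is clear.

\medskip
(b) If $g=H\circ f$, take $\xi=H_*N$. Conversely, suppose that $A_\xi=A$. Then $\rank A_\eta\leq1$ by
(\ref{eq:gauss}), and $\omega\wedge A_\eta=d^\nabla\! A=0$. Pass to an open set where the rank of $A_\eta$ is
constant. If it is one, $\omega$ vanishes on $\ker A_\eta$. If it is zero, $\omega=0$ as in (a). In either case there
is a vector field $Y$ with $\omega=-\la A_\eta Y,\cdot\,\ra$.

Let $\Phi_x\colon\R^{n+1}\to\R^{n+2}$ be the linear isometric map with $\Phi f_*=g_*$ and $\Phi N=\xi$ at $x$, and
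let $Z=f_*Y+N$. Then
$$
(\Phi Z)_*X=g_*(\nabla_XY-AX)+\la AX,Y\ra\xi+\big(\la A_\eta X,Y\ra+\omega(X)\big)\eta=\Phi(Z_*X).
$$
So the maps $\tilde f=f+tZ$ and $\tilde g=g+t\,\Phi Z$ on $M^n\times\R$ satisfy $\tilde g_*=\Phi\tilde f_*$. Since $Z$
is transversal to $f$, the map $\tilde f$ is a local diffeomorphism near $t=0$. Hence
$H=\tilde g\circ\tilde f^{-1}$ is locally defined, is isometric, and satisfies $g=H\circ f$.

\medskip
(c) By the Gauss equation of $f$, the subspace $\Delta$ consists of the vectors $T$ with $R(\cdot,\cdot)T=0$. The
Gauss equation of $g$ then gives $\ker\alpha\subset\Delta$ and
$$
A_{\alpha(Y,T)}X=A_{\alpha(X,T)}Y\quad\text{for }T\in\Delta .
$$
Suppose that $\alpha(\cdot,T)\neq0$ for some $T\in\Delta$, and let $K=\ker\alpha(\cdot,T)$. The last equation shows
that $A_\eta K=0$ for every $\eta$ in the image of $\alpha(\cdot,T)$. If that image were the whole normal plane, we
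would have $K\subset\ker\alpha\subset\Delta$ and $\dim K=n-2$, whence $T\in\ker\alpha$. So the image is spanned by a
unit vector $\eta$, and $\ker A_\eta=K$ is a hyperplane that does not contain $T$. By (\ref{eq:gauss}), $A_\xi$ has the
same image as $A$, and hence kernel $\Delta$. Thus $\ker\alpha=K\cap\Delta$ has codimension three.

Assume that this happens everywhere. Then $\eta$ spans $\alpha(TM,\Delta)$, so it can locally be chosen smooth. For
sections $X,Y$ of $K$, the second equation in (\ref{eq:cod}) reads
$$
A_\eta[X,Y]=(\omega\wedge A_\xi)(X,Y).
$$
The two sides lie in $K^\perp$ and $\Delta^\perp$, respectively. Since $K+\Delta=TM$, both vanish, and $A_\xi|_K$ has
rank two. Hence $\omega|_K=0$, and so $d^\nabla\! A_\xi=\omega\wedge A_\eta=0$. Thus $A_\xi$ satisfies the Gauss and
Codazzi equations for a hypersurface, and is locally the shape operator of some $f'$. Now apply (b) with $f'$ in place
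of $f$.\qed

\section{Proof of Proposition \ref{p:struct}}

By Proposition~\ref{p:comp}(c), $\ker\alpha=\Delta$. Fix $y\in L^2$ and a vector $w\perp h(y)$. The field $Y$ along the
leaf $\pi^{-1}(y)$ defined by $f_*Y=w$ is parallel, and so $g_*Y$ is constant along the leaf. In particular, the tangent
and normal spaces of $g$ are constant along the leaves. The normal spaces thus form a subbundle
$E\subset L^2\times\R^{n+2}$, whose induced metric and connection pull back to those of the normal bundle.

For a section $\xi\colon L^2\to\R^{n+2}$ of $E$ and $x\in\pi^{-1}(y)$, define an endomorphism $D_\xi$ of $T_yL$ by
$$
\la\alpha(X,Y),\xi\ra=b_x(D_\xi\pi_*X,\pi_*Y).
$$
With $Y$ as above, (\ref{eq:b}) and the Weingarten formula give
$\la h_*D_\xi\bar X,w\ra=\la\xi_*\bar X,g_*Y\ra$ for all $\bar X\in T_yL$. The right-hand side is constant along the
leaf, so $D_\xi$ does not depend on $x$. As $\alpha$ is symmetric, $D_\xi$ belongs to
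$$
\cA_y=\{D\in\operatorname{End}(T_yL):\ c(D\,\cdot,\cdot)\text{ is symmetric for all }c\in\cB_y\}.
$$
A form $c$ imposes on $D$ the single linear condition $c(D\p_1,\p_2)=c(\p_1,D\p_2)$, which is trivial only for $c=0$.
Therefore
$$
\dim\cA_y=4-\dim\cB_y .
$$
By Lemma~\ref{l:surf}, we may shrink $L^2$ so that $\dim\cB_y\geq2$, that is, $\dim\cA_y\leq2$.

If all the $D_\xi$ were everywhere multiples of $I$, we would have $\alpha=b\,\xi_0$, with $|\xi_0|=1$ by the Gauss
equation. Then $A_{\xi_0}=A$, against Proposition~\ref{p:comp}(b). So we may assume that the traceless part $J$ of some
$D_\xi$ vanishes nowhere. Then $\cA=\spa\{I,J\}$, and hence
\begin{equation}\label{eq:xi}
\alpha=b\,\xi_0+b(J\,\cdot,\cdot)\,\xi_1
\end{equation}
for sections $\xi_0,\xi_1$ of $E$, with $\xi_1$ nowhere zero. Since $J^2=-(\det J)I$, after shrinking and rescaling we
have $J^2=\pm I$ or $J^2=0$.

Suppose that $J^2=\pm I$. The condition $J\in\cA$ means that $c(\p_u,\p_v)=0$ for all $c\in\cB$. By Lemma~\ref{l:span},
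this says exactly that $h$ is hyperbolic or elliptic with respect to $J$ and that $Q(\gamma)=0$. These properties determine
$J$ up to sign, because $\dim\cA=2$. Moreover, (\ref{eq:xi}) is (\ref{eq:alpha}) for $\eta_1=\xi_0+\kappa\xi_1$ and
$\eta_2=\xi_0-\kappa\xi_1$.

It remains to exclude $J^2=0$. In that case choose real coordinates and rescale $J$ so that $J\p_v=0$ and $J\p_u=\p_v$.
Every $c\in\cB$ satisfies $c(\p_v,\p_v)=c(\p_u,J\p_v)=0$. Thus $\alpha_h(\p_v,\p_v)=0$, that is,
$$
\bar\nabla_vh_v=p\,h_u+q\,h_v
$$
for some functions $p,q$. The Gauss equation for (\ref{eq:xi}) gives $|\xi_0|=1$. Lemma~\ref{l:cod} applies with
$\beta(\p_u)=h_u\otimes\xi_0+h_v\otimes\xi_1$ and $\beta(\p_v)=h_v\otimes\xi_0$. Since
$\bar\nabla_uh_v=\bar\nabla_vh_u$, comparing the coefficients of $h_u$ and $h_v$ yields
$$
\np_v\xi_0=-p\,\xi_1,\qquad \np_u\xi_0=\np_v\xi_1+q\,\xi_1 .
$$
On an open set where $p\neq0$, the first equation gives $\xi_1\perp\xi_0$, and then the second gives
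$$
0=\la\np_u\xi_0,\xi_0\ra=\la\np_v\xi_1,\xi_0\ra=-\la\xi_1,\np_v\xi_0\ra=p\,|\xi_1|^2,
$$
which is absurd. So $p=0$, and the plane $\spa\{h,h_v\}\subset\R^{n+1}$ does not depend on $v$. By (\ref{eq:b}) and
$b(\p_v,\p_v)=0$, this plane is normal to the restriction of $f$ to the corresponding level set of $u\circ\pi$. Hence $f$
maps these level sets locally into affine subspaces of dimension $n-1$. Thus $f$ is ruled on an open set, contrary to the
assumption.\qed

\section{Proof of Proposition \ref{p:gcr}}

By Lemma~\ref{l:span}, $b(\p_u,\p_v)=0$, and so $b(\p_u,\p_u)b(\p_v,\p_v)\neq0$. By (\ref{eq:b}), the form (\ref{eq:alpha})
is as in Lemma~\ref{l:cod}, with
$$
\beta(\p_u)=h_u\otimes\eta_1,\qquad\beta(\p_v)=h_v\otimes\eta_2 .
$$
Since $\bar\nabla_uh_v=\bar\nabla_vh_u=\Gamma^uh_u+\Gamma^vh_v$, the Codazzi equation becomes
$$
(\Gamma^uh_u+\Gamma^vh_v)\otimes(\eta_2-\eta_1)+h_v\otimes\np_u\eta_2-h_u\otimes\np_v\eta_1=0,
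$$
which is (C).

Both sides of the Gauss and Ricci equations vanish when a tangent argument lies in $\Delta$. So it suffices to test them on
vectors $X,Y$ with $\pi_*X=\p_u$ and $\pi_*Y=\p_v$. In view of the Gauss equation of $f$, that of $\alpha$ reads
$$
b(\p_u,\p_u)b(\p_v,\p_v)\la\eta_1,\eta_2\ra=b(\p_u,\p_u)b(\p_v,\p_v),
$$
which is (G). Finally, $f_*A_\xi X=-\la\xi,\eta_1\ra h_u$ and $f_*A_\xi Y=-\la\xi,\eta_2\ra h_v$. Hence
$$
\alpha(X,A_\xi Y)-\alpha(Y,A_\xi X)=F\la\xi,\eta_2\ra\eta_1-F\la\xi,\eta_1\ra\eta_2 ,
$$
and the Ricci equation is (R).\qed

\section{Proof of Proposition \ref{p:solve}}\label{s:solve}

Set $s=1+2\varphi+2\psi$, so that $\rho^2=|s|$. The Gram determinant of (\ref{eq:gram}) is $s/(4\varphi\psi)$.

Consider first the hyperbolic case. If $\varphi,\psi<0$, then positive diagonal entries force $\varphi,\psi<-1/2$, and the
determinant is negative. If one of $\varphi,\psi$ is positive, so is the corresponding diagonal entry, and the form is positive
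definite exactly when $s\varphi\psi>0$. This gives the three alternatives in (\ref{eq:pos}). In the elliptic case, the real
vector $t\eta_1+\bar t\eta_2$ has square norm $2|t|^2+2\re(t^2\la\eta_1,\eta_1\ra)$. So the form is positive definite exactly
when $|2\varphi+1|<|2\varphi|$, that is, when $4\re\varphi+1<0$. From now on we assume (\ref{eq:pos}). In particular, $s$
vanishes nowhere.

\medskip
(a) The real section $\mu=2(\varphi\eta_1+\psi\eta_2)/s$ satisfies
\begin{equation}\label{eq:mu}
\la\mu,\eta_1\ra=\la\mu,\eta_2\ra=1,\qquad |\mu|^2=1-1/s .
\end{equation}
The first two equalities determine $\mu$, and the last one shows that $|\mu|\neq1$.

\medskip
(b) Locally, the metric connections on $E$ are obtained from any one of them by adding a one-form times the rotation by a right
angle. This rotation takes each nonzero vector $\eta$, real or complex, to a generator of the line $\eta^\perp$. Hence
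$\np_v\eta_1$ determines $\np_v$, and it can be prescribed subject only to
$$
\p_v\la\eta_1,\eta_1\ra=2\la\np_v\eta_1,\eta_1\ra .
$$
For the value prescribed by (C), this condition is $(1/\varphi)_v=-2\Gamma^u/\varphi$, that is, $\varphi_v=2\Gamma^u\varphi$. In
the same way, the second equation in (C) determines $\np_u$, and it can be satisfied if and only if $\psi_u=2\Gamma^v\psi$. In the
elliptic case conjugation interchanges the two equations in (C), so the connection is real by uniqueness.

\medskip
(c) Let $\nu=\rho\mu$. By (\ref{eq:mu}),
$$
\la\nu,\eta_1\ra=\la\nu,\eta_2\ra=\rho,\qquad |\nu|^2=\rho^2-\operatorname{sign}s .
$$
We claim that
\begin{equation}\label{eq:nu}
\np_u\nu=\rho_u\eta_1,\qquad\np_v\nu=\rho_v\eta_2 .
\end{equation}
Indeed, $\np_u\eta_2=\Gamma^v(\eta_1-\eta_2)$ is orthogonal to $\nu$, and therefore
$$
\la\np_u\nu,\eta_2\ra=\rho_u=\la\rho_u\eta_1,\eta_2\ra,\qquad
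\la\np_u\nu,\nu\ra=\rho\rho_u=\la\rho_u\eta_1,\nu\ra .
$$
As $\varphi\neq0$, the vectors $\eta_2$ and $\nu$ are independent, and the first equation in (\ref{eq:nu}) follows. The second is
proved by interchanging the roles of $u$ and $v$.

Both sides of (R) are skew-symmetric endomorphisms of a plane applied to $\xi$, so (R) holds if and only if it holds for the
nonzero vector $\xi=\nu$. For this vector the right-hand side is $-F\rho\,(\eta_2-\eta_1)$. By (\ref{eq:nu}) and (C), the
left-hand side is
$$
\np_u(\rho_v\eta_2)-\np_v(\rho_u\eta_1)=(\rho_{uv}-\Gamma^u\rho_u-\Gamma^v\rho_v)(\eta_2-\eta_1).
$$
The difference of the two sides is $Q(\rho)(\eta_2-\eta_1)$, and $\eta_2\neq\eta_1$.\qed

\end{document}
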